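\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\ku}{{\Bbbk}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\fde}{\triangleright}
\newcommand{\fiz}{\triangleleft}
\newcommand\id{\operatorname{id}}
\newcommand\End{\operatorname{End}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title[Braided bicrossed products]{A short proof of the criterion for a
bicrossed product to be a braided Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch and Natale determined the pairs of 2-cocycles for which the
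bicrossed product of a matched pair of finite groups is a braided Hopf algebra.
We give a short, self-contained proof of their theorem. One computation with
idempotents shows that the bialgebra axiom, read as a linear equation for the
braiding, has exactly one solution. The antipode is a formal consequence of this
uniqueness. We also show that two of their four compatibility conditions are
redundant.
\end{abstract}

\maketitle

\section{Introduction}

Consider a matched pair $(F,G)$ of finite groups and a field $\ku$. Two
2-cocycles $\sigma$ and $\tau$ make the space $R=\ku^G\otimes \ku F$ into a
crossed product algebra and a crossed coproduct coalgebra. The question of when
$R$ is a Hopf algebra goes back to \cite{K}, \cite{T1}, \cite{Mj}; an account is
given in \cite{M}. Andruskiewitsch and Natale answered the corresponding question
for braided Hopf algebras \cite[Theorem 2.10]{AN1}. There is only one possible
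braiding, and it is diagonal. It makes $R$ a braided Hopf algebra exactly when
$\sigma$ and $\tau$ satisfy four identities, and exactly when $R$ is a Hopf
algebra in some category of Yetter-Drinfeld modules.

The proof in \cite{AN1} has several separate ingredients. A formula for the
antipode is written down and verified by means of cocycle identities. The
bialgebra axiom is then computed for braidings that are assumed to be diagonal.
Other braidings are excluded by Schauenburg's formula \cite{Sb}, which needs the
antipode. Finally, $R$ is placed in a Yetter-Drinfeld category, either by
Takeuchi's general realization theorem \cite[Theorem 5.7]{T2} or through a group
given by generators and relations \cite[Lemma 3.9]{AN1}. The box notation of
\cite{Mj2}, \cite{T3}, used in \cite[Appendix]{AN1} and developed in \cite{AN2},
shortens the formulas but leaves these steps in place. We know of no other proof.

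Here the first three ingredients are replaced by a single computation. We write
the bialgebra axiom for an \emph{arbitrary} linear map in place of the braiding,
and multiply it by an idempotent of $\ku^G$ on each side. Only one term of each
sum survives, and the unknown map can be read off. This gives at once the
existence, the uniqueness and the diagonal form of the braiding (Proposition
\ref{solve}). We then reverse Schauenburg's implication: instead of deducing
uniqueness from the antipode, we deduce the antipode from uniqueness (Corollary
\ref{antipode}). No formula for the antipode is needed, and the cocycle
identities enter only as the associativity and coassociativity of $R$.

The four identities then say that the rows and columns of the braiding matrix
belong to the group $\Gamma$ of diagonal automorphisms of $R$, and the evident
action of $\Gamma$ provides the Yetter-Drinfeld structure. This last part is close
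to \cite{AN1}. The passage from the axioms to the four identities is the one in
Lemma 2.9 there, the group $\Gamma$ occurs in Corollary 2.25, and our realization
is a dual form of Lemma 3.9 that needs no presentation. None of these results is
assumed.

Section \ref{proof} contains the whole proof; the criterion is Theorem \ref{main}.
Section \ref{complements}, which is not needed for it, adds two facts: $\Gamma$ is
finite, and the four identities reduce to two independent ones.

\subsection{Notation}
We write $[P]$ for $1$ if the statement $P$ is true and for $0$ otherwise, and
$\Delta(r)=r_1\otimes r_2$. Products in $R\otimes R$ are always the ordinary,
untwisted ones. Products in a group are performed before actions, so that
$g\fde xy$ means $g\fde(xy)$. References to \cite{AN1} follow the arXiv version
dated November 14, 2002.

\section{Bicrossed products as braided Hopf algebras}\label{proof}

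\subsection{Matched pairs and bicrossed products}
Throughout, $F$ and $G$ are finite groups with a right action
$\fiz:G\times F\to G$ and a left action $\fde:G\times F\to F$ such that
\begin{equation}\label{matched}
g\fde xy=(g\fde x)\big((g\fiz x)\fde y\big),\qquad
gh\fiz x=\big(g\fiz(h\fde x)\big)(h\fiz x),
\end{equation}
for $g,h\in G$, $x,y\in F$. In particular $g\fde 1=1$ and $1\fiz x=1$. We fix
scalars $\sigma_g(x,y),\tau_x(g,h)\in\ku^\times$, equal to $1$ whenever one of
their three variables is $1$, with
\begin{align}
\sigma_g(x,y)\,\sigma_g(xy,z)&=\sigma_{g\fiz x}(y,z)\,\sigma_g(x,yz),
\label{coc-s}\\
\tau_{k\fde x}(g,h)\,\tau_x(gh,k)&=\tau_x(h,k)\,\tau_x(g,hk).\label{coc-t}
\end{align}
These are the standing hypotheses of \cite[Theorem 2.10]{AN1}. The bicrossed
product $R$ has basis $\delta_gu_x$, $g\in G$, $x\in F$, and operations
\begin{align}
(\delta_gu_x)(\delta_hu_y)&=[g\fiz x=h]\,\sigma_g(x,y)\,\delta_gu_{xy},
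\label{prod}\\
\Delta(\delta_gu_x)&=\sum_{ts=g}\tau_x(t,s)\,\delta_tu_{s\fde x}\otimes
\delta_su_x.\label{coprod}
\end{align}
Identities \eqref{coc-s} and \eqref{coc-t} express associativity and
coassociativity. The unit is $\sum_g\delta_gu_1$ and the counit is
$\epsilon(\delta_gu_x)=[g=1]$. Since $\sigma_1=1$ and $\tau_1=1$, the counit is an
algebra map and $\Delta(1)=1\otimes1$.

Put $\delta_g=\delta_gu_1$ and $u_x=\sum_g\delta_gu_x$; then the basis element
$\delta_gu_x$ is the product of $\delta_g$ and $u_x$. The $\delta_g$ are
orthogonal idempotents with sum $1$, and
$\delta_gu_x\delta_h=[g\fiz x=h]\,\delta_gu_x$. Each $u_x$ is invertible, because
right multiplication by $u_x$ permutes the basis up to nonzero scalars.

\subsection{Braided Hopf algebras}
Let $m$ be the multiplication of $R$. For a linear map
$d:R\otimes R\to R\otimes R$, set
$\Phi(d)=(m\otimes m)(\id\otimes d\otimes\id)(\Delta\otimes\Delta)$, that is,
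\begin{equation}\label{Phi}
\Phi(d)(r\otimes r')=(r_1\otimes1)\;d(r_2\otimes r'_1)\;(1\otimes r'_2).
\end{equation}
Following \cite[Definition 5.1]{T2}, $R$ is a \emph{braided Hopf algebra} with
braiding $d$ if $\Phi(d)=\Delta m$, the identity of $R$ has a convolution inverse,
and $d$ is an invertible solution of the braid equation that commutes with the
structure maps. For $m$ and $\Delta$, commuting with $d$ means
\begin{align}
d(\id\otimes m)&=(m\otimes\id)d_{1,2},&
(\Delta\otimes\id)d&=d_{1,2}(\id\otimes\Delta),\label{left}\\
d(m\otimes\id)&=(\id\otimes m)d_{2,1},&
(\id\otimes\Delta)d&=d_{2,1}(\Delta\otimes\id),\label{right}
\end{align}
where $d_{1,2}=(\id\otimes d)(d\otimes\id)$ and
$d_{2,1}=(d\otimes\id)(\id\otimes d)$.

\subsection{The braiding and the antipode}
Given $g,h\in G$ and $x,y\in F$, define $a\in G$ and $z\in F$ by
\begin{equation}\label{az}
a\fiz(g\fde x)=h,\qquad (g\fiz x)\fde z=y,
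\end{equation}
and put, as in \cite[Proposition 2.7]{AN1},
\begin{gather}
Q^{x,y}_{g,h}=
\frac{\sigma_{ag}(x,z)}{\sigma_a(g\fde x,y)\,\sigma_g(x,z)}\cdot
\frac{\tau_{xz}(a,g)}{\tau_x(a,g)\,\tau_z(h,g\fiz x)},\label{Q}\\
c(\delta_gu_x\otimes\delta_hu_y)=Q^{x,y}_{g,h}\;\delta_hu_y\otimes\delta_gu_x.
\label{c}
\end{gather}

\begin{prop}\label{solve}
A linear map $d$ satisfies $\Phi(d)=\Delta m$ if and only if $d=c$.
\end{prop}

\begin{proof}
Let $a,g,h,k\in G$ and $x,z\in F$ be arbitrary, and put $y=k\fde z$. Evaluate both
maps at $\delta_{ag}u_x\otimes\delta_{hk}u_z$, then multiply by $\delta_a\otimes1$
on the left and by $1\otimes\delta_{k\fiz z}$ on the right. Every pair of basis
elements occurs here with every pair of idempotents. Hence $\Phi(d)=\Delta m$ if
and only if the two results always agree.

In \eqref{Phi}, each idempotent selects one term of a coproduct. So $\Phi(d)$
gives
\begin{equation}\label{side1}
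\tau_x(a,g)\,\tau_z(h,k)\;(\delta_au_{g\fde x}\otimes1)\;
d(\delta_gu_x\otimes\delta_hu_y)\;(1\otimes\delta_ku_z).
\end{equation}
For $\Delta m$, the product contributes $[ag\fiz x=hk]\,\sigma_{ag}(x,z)$, the left
idempotent selects one term of $\Delta(\delta_{ag}u_{xz})$, and the right
idempotent contributes $[g\fiz xz=k\fiz z]=[g\fiz x=k]$. By \eqref{matched}, the
product of the two brackets is $\theta=[a\fiz(g\fde x)=h]\,[g\fiz x=k]$. So
$\Delta m$ gives
\begin{equation}\label{side2}
\theta\;\sigma_{ag}(x,z)\,\tau_{xz}(a,g)\;
\delta_au_{g\fde xz}\otimes\delta_gu_{xz}.
\end{equation}
On the other hand, by \eqref{prod} and \eqref{matched},
\[
(\delta_au_{g\fde x}\otimes1)(\delta_hu_y\otimes\delta_gu_x)
(1\otimes\delta_ku_z)
=\theta\;\sigma_a(g\fde x,y)\,\sigma_g(x,z)\;
\delta_au_{g\fde xz}\otimes\delta_gu_{xz}.
\]
If $\theta=1$, then \eqref{az} holds. Thus, by \eqref{Q}, the expression
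\eqref{side1} for $d=c$ equals \eqref{side2}; if $\theta=0$, both vanish.

It follows that $\Phi(d)=\Delta m$ if and only if each element
$w=(d-c)(\delta_gu_x\otimes\delta_hu_y)$ satisfies
\[
(\delta_au_{g\fde x}\otimes1)\;w\;(1\otimes\delta_ku_{k^{-1}\fde y})=0
\qquad\text{for all } a,k\in G.
\]
Summing over $a$ and cancelling the two invertible elements $u$, we get
$w(1\otimes\delta_k)=0$. Summing over $k$, we get $w=0$.
\end{proof}

\begin{cor}\label{antipode}
The identity of $R$ has a convolution inverse $\Ss$.
\end{cor}

\begin{proof}
The linear map $\Phi$ is injective, by Proposition \ref{solve}. Suppose that
$f\in\End R$ satisfies $f*\id=0$, and let
$d(r\otimes r')=\epsilon(r)1\otimes f(r')$. Then
$\Phi(d)(r\otimes r')=r\otimes(f*\id)(r')=0$, so $d=0$ and $f=0$. Thus right
multiplication by $\id$ is injective on the finite-dimensional convolution algebra
$\End R$, and $\id$ is invertible.
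\end{proof}

\subsection{The criterion}
Call a function $\nu$ from $G\times F$ to an abelian group \emph{multiplicative}
if, for all $g,s,t\in G$ and $x,y\in F$,
\begin{equation}\label{mult}
\nu(g,xy)=\nu(g,x)\,\nu(g\fiz x,y),\qquad
\nu(ts,x)=\nu(t,s\fde x)\,\nu(s,x).
\end{equation}
Let $\Gamma$ be the abelian group of multiplicative functions
$G\times F\to\ku^\times$. It depends only on $\ku$ and the matched pair. We let any
function $\nu:G\times F\to\ku^\times$ act on $R$ by
$\nu\cdot\delta_gu_x=\nu(g,x)\,\delta_gu_x$.

\begin{lemma}\label{diag}
\emph{(i)} A function $\nu:G\times F\to\ku^\times$ preserves $m$ and $\Delta$ if and
only if $\nu\in\Gamma$. It then also preserves the unit and the counit.

\emph{(ii)} If $\nu$ is multiplicative with values in any abelian group, then
$\deg\delta_gu_x=\nu(g,x)$ makes $R$ a graded algebra and a graded coalgebra.
\end{lemma}

\begin{proof}
Compare \eqref{mult} with \eqref{prod} and \eqref{coprod}, in which the values of
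$\sigma$ and $\tau$ are nonzero. For the unit and the counit, note that
\eqref{mult} implies $\nu(g,1)=\nu(1,x)=1$.
\end{proof}

\begin{theorem}[Andruskiewitsch and Natale]\label{main}
The following are equivalent.
\begin{itemize}
\item[(a)] $R$ is a braided Hopf algebra for some braiding.
\item[(b)] For all $g,s,t\in G$ and $x,y,z\in F$, the scalars \eqref{Q} satisfy
\begin{align*}
(1)\quad Q^{x,yz}_{g,s}&=Q^{x,y}_{g,s}\,Q^{x,z}_{g,s\fiz y},&
(2)\quad Q^{xy,z}_{g,s}&=Q^{x,z}_{g,s}\,Q^{y,z}_{g\fiz x,s},\\
(3)\quad Q^{x,y}_{g,ts}&=Q^{x,s\fde y}_{g,t}\,Q^{x,y}_{g,s},&
(4)\quad Q^{x,y}_{gt,s}&=Q^{t\fde x,y}_{g,s}\,Q^{x,y}_{t,s}.
\end{align*}
\item[(c)] $R$ is a Hopf algebra in $\YD{\ku\Gamma}$, for a suitable action and
coaction.
\item[(d)] $R$ is a Hopf algebra in $\YD{H}$, for some Hopf algebra $H$.
\end{itemize}
In each of \emph{(a)}, \emph{(c)} and \emph{(d)}, the braiding of $R$ is
necessarily $c$.
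\end{theorem}

\begin{proof}
The last assertion follows from Proposition \ref{solve}. Define functions
$\lambda_{g,x}$ and $\rho_{h,y}$ on $G\times F$ by
$\lambda_{g,x}(h,y)=Q^{x,y}_{g,h}=\rho_{h,y}(g,x)$. For $r\in R$,
\begin{equation}\label{rowcol}
c(\delta_gu_x\otimes r)=\lambda_{g,x}\cdot r\otimes\delta_gu_x,\qquad
c(r\otimes\delta_hu_y)=\delta_hu_y\otimes\rho_{h,y}\cdot r.
\end{equation}
Conditions (1) and (3) say that every $\lambda_{g,x}$ lies in $\Gamma$. Conditions
(2) and (4) say the same of every $\rho_{h,y}$.

(a) $\Rightarrow$ (b). By \eqref{rowcol}, the axioms \eqref{left} for $c$ state that
every $\lambda_{g,x}$ preserves $m$ and $\Delta$, and the axioms \eqref{right} state
that every $\rho_{h,y}$ does. Apply Lemma \ref{diag} (i).

(b) $\Rightarrow$ (c). By (1) and (3), we may give $\delta_gu_x$ the degree
$\lambda_{g,x}\in\Gamma$. The abelian group $\Gamma$ acts on $R$ preserving
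degrees, so $R$ is an object of $\YD{\ku\Gamma}$. Its braiding is $c$, by
\eqref{rowcol}. By (2) and (4), the degree function $(g,x)\mapsto\lambda_{g,x}$ is
multiplicative. Lemma \ref{diag} now shows that $m$, $\Delta$, the unit and the
counit are morphisms in the category, and Proposition \ref{solve} is the bialgebra
axiom. Finally, the morphisms $R\to R$ form a finite-dimensional unital subalgebra
of the convolution algebra. This subalgebra contains $\id$, hence also its inverse
$\Ss$.

(c) $\Rightarrow$ (d) is clear.

(d) $\Rightarrow$ (a). The braiding of $R$ is $c$. Being diagonal with nonzero
coefficients, it is an invertible solution of the braid equation. It commutes with
the structure maps by the naturality of the braiding of $\YD{H}$ and the hexagon
identities.
\end{proof}

\begin{obs}\label{dictionary}
In \cite[Theorem 2.10]{AN1}, conditions (1)--(4) are displayed with \eqref{Q}
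substituted for $Q$, and with one factor common to both sides cancelled. The
cancelled factors are, in order, the inverses of
\begin{gather*}
\tau_x\big(s\fiz(g\fde x)^{-1},g\big),\qquad
\tau_{(g\fiz xy)^{-1}\fde z}(s,g\fiz xy),\\
\sigma_g\big(x,(g\fiz x)^{-1}\fde y\big),\qquad
\sigma_{s\fiz(gt\fde x)^{-1}}(gt\fde x,y).
\end{gather*}
Two subscripts are misprinted in that expansion. In (1), the factor
$\sigma_{s\fiz(g\fde x)^{-1}}(g\fde x,z)^{-1}$ should have the subscript
$s\fiz y(g\fde x)^{-1}$. In (4), the subscript
$(t\fde x)((g\fiz x)^{-1}\fde y)$ should be
$(t\fde x)((g\fiz(t\fde x))^{-1}\fde y)$. The unexpanded identities in
\cite[Lemma 2.9]{AN1}, from which the display is derived, agree with (b).
\end{obs}

\section{Complements}\label{complements}

\subsection{Realization over a finite group}

\begin{prop}\label{finite}
Every $\nu\in\Gamma$ satisfies $\nu^{|F||G|}=1$. In particular $\Gamma$ is finite,
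and if $R$ is a braided Hopf algebra then every $Q^{x,y}_{g,h}$ is an $|F||G|$-th
root of unity.
\end{prop}

\begin{proof}
Let $N(x)=\prod_{g\in G}\nu(g,x)$. Taking the product of the identities
\eqref{mult} over $g$ and over $t$, respectively, we obtain $N(xy)=N(x)N(y)$ and
$N(x)=N(s\fde x)\,\nu(s,x)^{|G|}$. The first equation gives $N^{|F|}=1$, and the
second then gives $\nu^{|F||G|}=1$. For the last claim take $\nu=\lambda_{g,x}$.
\end{proof}

Thus a single finite abelian group realizes all the braided bicrossed products of
a given matched pair. Compare \cite[Remark 2.12]{AN1}, where the products
$Q^{x,y}_{g,h}Q^{y,x}_{h,g}$ are shown to be roots of unity when $R$ is realizable
over a semisimple Hopf algebra.

\subsection{Two conditions suffice}
Here the box notation of \cite[Appendix]{AN1} is convenient. Picture $(g,x)$ as a
box with top $g$, right side $x$, left side $g\fde x$ and bottom $g\fiz x$. There is
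a unique box with given top and left sides, and a unique box with given bottom and
right sides. Boxes with a common side are composed vertically and horizontally by
\[
(g,x)\circ(g\fiz x,y)=(g,xy),\qquad (t,s\fde x)(s,x)=(ts,x).
\]
Assign to these composable pairs the values $\sigma_g(x,y)$ and $\tau_x(t,s)$. By
\eqref{coc-s} and \eqref{coc-t}, $\sigma$ is a 2-cocycle on the vertical groupoid of
boxes and $\tau$ is a 2-cocycle on the horizontal one. Write
$Q(B,C)=Q^{x,y}_{g,h}$ for $B=(g,x)$, $C=(h,y)$. In an array
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ whose adjacent sides
match, \eqref{matched} gives $(AB)\circ(CD)=(A\circ C)(B\circ D)$, and \eqref{Q}
becomes
\begin{equation}\label{Qbox}
Q(B,C)=\frac{\sigma(AB,CD)}{\sigma(A,C)\,\sigma(B,D)}\cdot
\frac{\tau(A\circ C,B\circ D)}{\tau(A,B)\,\tau(C,D)}.
\end{equation}
So $Q$ is a component of a total coboundary, as noted in
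\cite[Corollary 2.14]{AN1}. We use the fact that a coboundary is a cocycle.

\begin{prop}\label{two}
For any $\sigma$ and $\tau$, condition \emph{(1)} is equivalent to \emph{(2)}, and
condition \emph{(3)} is equivalent to \emph{(4)}. Hence $R$ is a braided Hopf
algebra if and only if every $\lambda_{g,x}$ lies in $\Gamma$.
\end{prop}

\begin{proof}
The rows $(A,B)$ form a groupoid under $\circ$. As a function of the two rows of
the array, the first fraction in \eqref{Qbox} is a 2-cocycle on this groupoid: it
is built from the pullbacks of $\sigma$ along the functors sending $(A,B)$ to $AB$,
$A$ and $B$. The second fraction is a coboundary. So for an array with three rows
$(A_i,B_i)$ we have
\[
Q(B_1,A_2)\,Q(B_1\circ B_2,A_3)=Q(B_2,A_3)\,Q(B_1,A_2\circ A_3),
\]
or equivalently
\[
\frac{Q(B_1\circ B_2,A_3)}{Q(B_1,A_3)\,Q(B_2,A_3)}
=\frac{Q(B_1,A_2\circ A_3)}{Q(B_1,A_2)\,Q(B_1,A_3)}.
\]
Any $B_1,B_2,A_3$ with $B_1\circ B_2$ defined can be completed to such an array, and
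so can any $B_1,A_2,A_3$ with $A_2\circ A_3$ defined. Indeed, the missing $A_i$ are
determined in turn by their bottom and right sides, and the missing $B_i$ by their
top and left sides. Therefore the left side is identically $1$ if and only if (2)
holds, and the right side is identically $1$ if and only if (1) holds.

Exchanging the roles of rows and columns, and of $\sigma$ and $\tau$, an array with
top row $A_1,A_2,A_3$ and bottom row $C_1,C_2,C_3$ gives
\[
\frac{Q(A_2A_3,C_1)}{Q(A_2,C_1)\,Q(A_3,C_1)}
=\frac{Q(A_3,C_1C_2)}{Q(A_3,C_1)\,Q(A_3,C_2)}.
\]
The same completion argument shows that (4) is equivalent to (3).
\end{proof}

\begin{exa}
Neither remaining condition can be dropped. Let $F=G=\Z/5$, written additively,
with trivial actions, and let $\omega\in\ku$ be a primitive fifth root of unity. For
$\sigma_g(x,y)=\omega^{g^3xy}$ and $\tau=1$ we find
$Q^{x,y}_{g,h}=\omega^{3gh(g+h)xy}$, which satisfies (1) but not (3). For $\sigma=1$
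and $\tau_x(g,h)=\omega^{x^3gh}$ we find $Q^{x,y}_{g,h}=\omega^{3xy(x+y)gh}$, which
satisfies (3) but not (1).
\end{exa}

\end{document}
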